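\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Da}{(-\Delta)^{\alpha}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of exponential propagation for the fractional Fisher-KPP equation in a periodically hostile environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent L\'eculier, Mirrahimi and Roquejoffre found the exponential invasion rate for the fractional Fisher-KPP equation in a periodic domain with exterior Dirichlet conditions. We give a short proof of their theorem. The solution is compared with a spatially periodic one, and the error is controlled by the same elementary kernel estimate that bounds the solution ahead of the front. The proof needs no moving barrier and no boundary regularity. It applies to any periodic open set, and a few more lines locate the front up to a constant factor.
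\end{abstract}

\noindent{\bf Key-Words:} Fractional Laplacian, Fisher-KPP equation, periodic domain, accelerated invasion, Dirichlet heat kernel\\
\noindent{\bf AMS Class. No:} 35K57, 35R11, 35B40, 35K08.

\tableofcontents

\section{Introduction}

\subsection{Model and question}

Let $\alpha\in(0,1)$ and let $\Omega$ be a periodic open subset of $\R^d$, $d\geq1$. This paper is about the problem
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&\partial_t n+\Da n=n-n^2 &&\text{in }\Omega\times(0,\infty),\\
&n=0 &&\text{in }\Omega^c\times[0,\infty),\\
&n(\cdot,0)=n_0,
\end{aligned}
\right.
\end{equation}
where $\Da u(x)=C_\alpha\,PV\!\int_{\R^d}\frac{u(x)-u(y)}{|x-y|^{d+2\alpha}}\,dy$ is the operator with symbol $|\xi|^{2\alpha}$.

One may think of $n$ as a population that grows logistically in the patches making up $\Omega$, dies outside them, and disperses by jumps. Under classical diffusion a population cannot leave the components of $\Omega$ in which it starts (see Guo and Hamel \cite{GH}). L\'eculier, Mirrahimi and Roquejoffre \cite{LMR} proved that with jumps every patch is colonised, and that the radius of the occupied region grows exponentially, at a rate given by a periodic eigenvalue. Our purpose is to prove this by a simpler method.

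\subsection{Assumptions, notations and results}

We only ask that $\Omega$ be open, nonempty and invariant under a lattice $\Lambda$ of rank $d$. ``Periodic'' means $\Lambda$-periodic. Let $\lambda_0$ be the principal eigenvalue of the Dirichlet operator $\Da-Id$ in $\Omega$, that is, the eigenvalue with a positive periodic eigenfunction. Our hypotheses are
\begin{gather}
\lambda_0<0, \tag{H1}\label{H1}\\
n_0\in C_c(\R^d),\qquad n_0\geq0,\qquad n_0=0\text{ in }\Omega^c,\qquad n_0\not\equiv0. \tag{H2}\label{H2}
\end{gather}
In \cite{LMR}, $\Omega$ is the disjoint union of the translates of a smooth bounded domain $\Omega_0$, and the principal eigenvalue $\lambda_1$ of the same operator in $\Omega_0$ is supposed to be negative. This is a particular case of our setting, because $\lambda_0\leq\lambda_1$ (see Section \ref{sec:tools}).

The first statement, which contains \cite[Theorem 1]{LMR}, identifies the invading state.

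\begin{theorem}\label{th:stat}
If \eqref{H1} holds, then \eqref{eq} has exactly one bounded nonnegative stationary state $n_+\not\equiv0$. It is periodic, and $0<n_+\leq1$ in $\Omega$.
\end{theorem}

The second one contains the main result of that paper, \cite[Theorem 3]{LMR}.

\begin{theorem}\label{th:main}
Suppose that \eqref{H1} and \eqref{H2} hold. Let $\mu>0$ and $c_-<\frac{|\lambda_0|}{d+2\alpha}<c_+$. There is $t_\mu>0$ such that, for every $t>t_\mu$,
\begin{enumerate}
\item[(i)] $|n(x,t)-n_+(x)|\leq\mu$ if $|x|<e^{c_-t}$,
\item[(ii)] $0\leq n(x,t)\leq\mu$ if $|x|>e^{c_+t}$.
\end{enumerate}
\end{theorem}

The time $t_\mu$ depends on $c_\pm$, as it does in the proof given in \cite{LMR}. This cannot be avoided: otherwise, letting $c_\pm$ tend to the critical rate, we would get $n_+(x)\leq2\mu$ for all large $|x|$, which is false for small $\mu$.

The method also yields the following refinement, which is not needed for Theorem \ref{th:main}.

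\begin{theorem}\label{th:sharp}
Suppose that \eqref{H1} and \eqref{H2} hold, and set $R(t)=e^{|\lambda_0|t/(d+2\alpha)}$. For each $\mu>0$ there is $\kappa>0$ such that, for all large $t$, the estimate in (i) holds for $|x|\leq\kappa R(t)$ and the estimate in (ii) holds for $|x|\geq R(t)/\kappa$.
\end{theorem}

\subsection{Discussion on the results and on earlier work}

Exponential propagation in the whole space was proved by Cabr\'e and Roquejoffre \cite{CR}. For periodic coefficients in $\R^d$, the stationary states were studied in \cite{BRR}, and Cabr\'e, Coulon and Roquejoffre \cite{CCR} located the front up to a constant factor. Theorem \ref{th:sharp} is the Dirichlet counterpart of their result. An approach by rescaling was developed in \cite{MM,Lec,ST}.

The method of \cite{CCR} is to build barriers $a\phi(x)/(1+b(t)|x|^{d+2\alpha})$, with $\phi$ the principal eigenfunction. Moving algebraic profiles also underlie the recent works \cite{Hu1,Hu2} on homogeneous models. With Dirichlet conditions the method becomes delicate, because $\phi$ vanishes on $\partial\Omega$ while the cross term in the fractional Laplacian of the product does not. The proof in \cite{LMR}, the only one we know for \eqref{eq}, therefore uses the eigenfunctions of perturbed domains, the continuity of their eigenvalues and an estimate of that cross term. It also relies on two-sided boundary estimates for the heat flow and for stationary states, on the fractional Hopf lemma, and on an approximation of $n_+$ in large balls. None of these steps, nor any result of \cite{LMR}, is used below. The facts that we quote are listed in Section \ref{sec:tools}.

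Several of our ingredients are known. Lemma \ref{lem:kernel} adapts the ``one big jump'' argument for heavy-tailed random walks. Bounds of this type, named after Kesten, are used to bound accelerating fronts from above in \cite{FT1,FT2}, and a polynomial version on $\mathbb{Z}^d$ appears in \cite[Section 3]{Hu1}. In Lemma \ref{lem:initial}, the idea of treating long jumps as a source term comes from the proof of \cite[Theorem 2]{LMR}. Section \ref{sec:stat} combines monotone convergence in the manner of \cite{AW} with a symmetry argument in the manner of \cite{BO}. Inequality \eqref{sub} is a form of the classical subadditivity of KPP equations. The step that we have not seen elsewhere is Proposition \ref{prop:inner}, where the \emph{upper} bound on the kernel reduces the \emph{lower} bound on $n$ to a periodic problem.

\section{Strategy, tools and outline of the paper}

From now on we write
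\[
\lambda=-\lambda_0,\qquad \beta=d+2\alpha .
\]

\subsection{The strategy}

The proof has four steps.

\medskip
A- The periodic solution with initial datum $e^{-\lambda s}\phi$ has almost reached $n_+$ at time $s+T$, where $T$ does not depend on $s$.

B- The kernel of the linearised equation is at most $e^{\lambda t}|x-y|^{-\beta}$, up to a power of $t$. This already gives (ii).

C- At time $1$, the solution lies above a constant multiple of $L^{-\beta}\phi$, up to a defect that originates outside the ball of radius $L$.

D- Choose $L^{-\beta}\approx e^{-\lambda s}$. By B, the effect of this defect at time $s+T$ in the ball of radius $L/2$ is at most $L^{-2\alpha}$, up to a power of $s$. So A gives (i).

\subsection{The tools and some notations}\label{sec:tools}

All functions are Borel measurable, and inequalities between functions are meant in $\Omega$. The letter $C$ stands for positive constants independent of the space and time variables.

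\paragraph{The heat kernel.} Let $p_t(x,y)$ be the transition density of the $2\alpha$-stable process killed on leaving $\Omega$, extended by $0$ outside $\Omega\times\Omega$. By its definition it increases with $\Omega$, and $p_t(x+a,y+a)=p_t(x,y)$ for $a\in\Lambda$. We set
\[
P_tf(x)=\int_\Omega p_t(x,y)f(y)\,dy,\qquad S_t=e^tP_t,
\]
so that $S_t$ is the semigroup of \eqref{eq} linearised at $0$. The following basic properties hold in any open set (see the preliminaries in \cite[Section 2]{BGR}). The kernel is symmetric, is continuous and positive in $\Omega\times\Omega$, and satisfies the Chapman--Kolmogorov identity. We have
\begin{equation}\label{gen}
\partial_tP_t\chi=-P_t\Da\chi\qquad\text{for }\chi\in C_c^\infty(\Omega).
\end{equation}
Finally, $p_t$ lies below the heat kernel of $\R^d$, so the classical bound on the latter \cite{BG} gives
\begin{equation}\label{free}
P_t1\leq1,\qquad p_t(x,y)\leq C\min\big(t^{-d/(2\alpha)},\,t|x-y|^{-\beta}\big).
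\end{equation}

\paragraph{The periodic eigenfunction.} Let $Q$ be the intersection of $\Omega$ with a periodicity cell. On periodic functions, $P_t$ acts through the kernel $\sum_{a\in\Lambda}p_t(x,y+a)$ on $Q\times Q$. This kernel is symmetric and positive, and it is bounded by \eqref{free}. Hence $S_t$ is compact and self-adjoint on $L^2(Q)$, and
\begin{equation}\label{smooth}
\|S_1f\|_\infty\leq C\|f\|_{L^2(Q)}\qquad\text{for periodic }f .
\end{equation}
By the Krein--Rutman theorem, the norm of $S_t$ on $L^2(Q)$ is its principal eigenvalue $e^{\lambda t}$. The periodic eigenfunction $\phi$ is bounded by \eqref{smooth}, and we normalise it:
\[
S_t\phi=e^{\lambda t}\phi,\qquad 0<\phi\leq1 .
\]
Note that $\lambda\leq1$, since $P_t1\leq1$. Applying \eqref{smooth} to $S_{t-1}1$ if $t\geq1$, and \eqref{free} otherwise, we find $C_0\geq1$ such that
\begin{equation}\label{mass}
S_t1\leq C_0e^{\lambda t}\qquad\text{for all }t\geq0 .
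\end{equation}

\begin{remark}
Let $\varphi_1\geq0$ be the principal eigenfunction of a bounded domain $\Omega_0\subset\Omega$, with eigenvalue $\lambda_1$. As the kernel increases with the domain, $S_1\varphi_1\geq e^{-\lambda_1}\varphi_1$. Integrating against $\phi$ over $\Omega$ and using symmetry gives $\lambda_0\leq\lambda_1$, as claimed in the introduction.
\end{remark}

\paragraph{The comparison principle.} As in \cite{CR}, we work with mild solutions, a class that contains the bounded classical ones. For $u$ and $F$ bounded on bounded time intervals, the Dirichlet problem $\partial_tu+\Da u=F$ means
\begin{equation}\label{duhamel}
u(t)=e^{-kt}P_tu(0)+\int_0^te^{-k(t-s)}P_{t-s}(F+ku)(s)\,ds
\end{equation}
for one, and then for every, $k\in\R$. We call $u\geq0$ a solution if $F=u-u^2$, a sub-solution if $F\leq u-u^2$, and a super-solution if $F\geq u-u^2$.

For $M\geq1$ and $k=2M$, the map $u\mapsto(k+1)u-u^2$ is increasing from $[0,M]$ into $[0,kM]$. So for a datum $0\leq f\leq M$, the Picard iteration for \eqref{duhamel} preserves order and converges to the unique solution, which takes values in $[0,M]$. We denote this solution by $U_tf$. Thus $n(\cdot,t)=U_tn_0$, and $U_t$ is a semigroup that preserves periodicity. Starting the iteration from a sub-solution with $u(0)\leq f$ shows that $u(t)\leq U_tf$, and likewise for super-solutions.

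We shall use the following consequence. For bounded $f,g,h\geq0$,
\begin{equation}\label{sub}
f\leq g+h\quad\Longrightarrow\quad U_tf\leq U_tg+S_th .
\end{equation}
Indeed, $w=U_tg+S_th$ is a super-solution, since $\partial_tw+\Da w=w-(U_tg)^2\geq w-w^2$.

\subsection{Outline of the paper}

Step A is carried out in Section \ref{sec:stat}, and steps B and C in Section \ref{sec:kernel}. Section \ref{sec:proof} contains step D and the proofs of the three theorems. Hypothesis \eqref{H1}, which reads $\lambda>0$, is in force throughout.

\section{The stationary state $n_+$ and the periodic problem}\label{sec:stat}

\begin{proposition}\label{prop:per}
There is a periodic stationary state $n_+$, with $0<n_+\leq1$ in $\Omega$, which has the following property. For all $M\geq1$ and $\mu>0$ there is $T>0$ such that, for every $s\geq0$,
\[
U_{s+T}M\leq n_++\mu\qquad\text{and}\qquad U_{s+T}\big(e^{-\lambda s}\phi\big)\geq n_+-\mu .
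\]
\end{proposition}

\begin{proof}
The increasing function $\theta(t)=\lambda/(1+e^{-\lambda t})$, $t\in\R$, solves $\theta'=\lambda\theta-\theta^2$. Since $\phi\leq1$,
\[
\big(\partial_t+\Da\big)(\theta\phi)=\theta\phi-\theta^2\phi\leq\theta\phi-(\theta\phi)^2 .
\]
By comparison,
\begin{equation}\label{logistic}
U_t\big(\theta(\sigma)\phi\big)\geq\theta(\sigma+t)\phi\qquad\text{for }\sigma\in\R,\ t\geq0 .
\end{equation}
Set $\underline u(t)=U_t(\theta(0)\phi)$ and $\overline u(t)=U_tM$. These functions are periodic, and $\underline u(0)\leq\underline u(t)\leq\overline u(t)\leq\overline u(0)$. By the semigroup property, $\underline u$ is nondecreasing and $\overline u$ is nonincreasing in time. Their pointwise limits satisfy $0<u\leq v$, and they are stationary states by dominated convergence in \eqref{duhamel}.

We now show that $u=v$. Taking $k=1$ and $t\to\infty$ in \eqref{duhamel} gives $u=G(2u-u^2)$ and $v=G(2v-v^2)$, where $G=\int_0^\infty e^{-t}P_t\,dt$ is symmetric on $L^2(Q)$. Therefore
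\[
\int_Qu\,(2v-v^2)=\int_Q(2u-u^2)\,v,\qquad\text{that is,}\qquad\int_Quv\,(v-u)=0 .
\]
So $u=v$ almost everywhere. By \eqref{sub}, \eqref{smooth} and dominated convergence,
\[
0\leq\overline u(t+1)-\underline u(t+1)\leq S_1\big(\overline u(t)-\underline u(t)\big)\leq C\|\overline u(t)-\underline u(t)\|_{L^2(Q)}\longrightarrow0 .
\]
Hence $\underline u(t)$ and $\overline u(t)$ both converge uniformly to $n_+:=u$. This function does not depend on $M$, and the choice $M=1$ gives $n_+\leq1$.

Choose $T$ such that $\overline u(T)-\underline u(T)\leq\mu$. The first inequality follows from the monotonicity of $\overline u$. For the second one, $e^{-\lambda s}\geq\theta(-s)$ and \eqref{logistic} give $U_s(e^{-\lambda s}\phi)\geq\underline u(0)$, and we apply $U_T$.
\end{proof}

\section{The heat kernel and the preparation of the initial datum}\label{sec:kernel}

The bound \eqref{free} does not see the loss of mass in $\Omega^c$, and \eqref{mass} does not see the decay in space. The next lemma combines the two.

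\begin{lemma}\label{lem:kernel}
For all $t>0$ and $x\neq y$,
\[
e^tp_t(x,y)\leq C\,(1+t)^\beta\,\frac{e^{\lambda t}}{|x-y|^\beta}.
\]
\end{lemma}

\begin{proof}
Let $q_t=e^{(1-\lambda)t}p_t$. By \eqref{mass} and symmetry, its integral in either variable is at most $C_0$. Let $m=\lceil t\rceil$ and $\tau=t/m\leq1$, and put $x_0=x$, $x_m=y$. The Chapman--Kolmogorov identity and the convexity of $r\mapsto r^\beta$ give
\[
|x-y|^\beta q_t(x,y)\leq m^{\beta-1}\sum_{j=1}^m\int|x_{j-1}-x_j|^\beta\prod_{i=1}^mq_\tau(x_{i-1},x_i)\,dx_1\cdots dx_{m-1}.
\]
By \eqref{free}, $|x_{j-1}-x_j|^\beta q_\tau(x_{j-1},x_j)\leq C$. This cuts the chain in two, and the $j$-th integral is at most
\[
C\int q_{(j-1)\tau}(x,z)\,dz\int q_{(m-j)\tau}(z,y)\,dz\leq CC_0^2,
\]
where an integral of $q_0$ is read as $1$. The total is at most $CC_0^2m^\beta$, and $m\leq1+t$.
\end{proof}

We turn to the comparison, at time $1$, with a small multiple of $\phi$.

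\begin{lemma}\label{lem:initial}
Let $f\geq0$ be bounded, continuous in $\Omega$ and not identically zero there. There is $b>0$ such that, for every $L\geq1$,
\[
bL^{-\beta}\phi\leq U_1f+bL^{-\beta}\int_0^1S_\sigma\one_{\{|y|>L\}}\,d\sigma .
\]
\end{lemma}

\begin{proof}
Pick $\chi\in C_c^\infty(\Omega)$ with $0\leq\chi\leq\min(f,1)$ and $\chi\not\equiv0$. The function $P_t\chi$ takes values in $[0,1]$, so it is a sub-solution and $U_1f\geq P_1\chi$.

Let $g(x)=(1+|x|)^{-\beta}$ and $\gamma=\frac12C_\alpha\int\chi g>0$. Since $|x-y|\leq(1+|x|)(1+|y|)$, at any point $x\in\R^d$ where $\chi(x)=0$ we have
\[
-\Da\chi(x)=C_\alpha\int\frac{\chi(y)}{|x-y|^\beta}\,dy\geq2\gamma g(x).
\]
The set $\{x\in\R^d:-\Da\chi(x)\leq\gamma g(x)\}$ is thus contained in $\{\chi>0\}$. It is closed because $\Da\chi$ is continuous, so it is compact and $\chi$ is bounded away from $0$ on it. Consequently, for some $K\geq1$,
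\[
K\chi-\Da\chi\geq\gamma g\qquad\text{in }\R^d .
\]
By \eqref{gen}, $\partial_t(e^{Kt}P_t\chi)\geq\gamma e^{Kt}P_tg\geq\gamma S_tg$. Integrating over $(0,1)$, we obtain
\[
U_1f\geq P_1\chi\geq\gamma e^{-K}\int_0^1S_\sigma g\,d\sigma .
\]
Finally, $g\geq(2L)^{-\beta}(\phi-\one_{\{|y|>L\}})$ because $\phi\leq1$, and $S_\sigma\phi\geq\phi$. The lemma follows with $b=2^{-\beta}\gamma e^{-K}$.
\end{proof}

\section{The proof of the theorems}\label{sec:proof}

\subsection{Reduction to the periodic problem}

\begin{proposition}\label{prop:inner}
Let $f$ be as in Lemma \ref{lem:initial} and let $\mu>0$. There is $\kappa>0$ such that, for all large $t$,
\[
|U_tf(x)-n_+(x)|\leq2\mu\qquad\text{if }|x|\leq\kappa e^{\lambda t/\beta}.
\]
\end{proposition}

\begin{proof}
Let $T$ be given by Proposition \ref{prop:per} for $M=\max(1,\sup f)$. For $t\geq T$ we have $U_tf\leq U_tM\leq n_++\mu$ everywhere.

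For the lower bound, write $t=s+T+1$ and define $L$ by $bL^{-\beta}=e^{-\lambda s}$. Then $L/2=\kappa e^{\lambda t/\beta}$ with $\kappa>0$ independent of $t$. For large $t$ we have $s\geq0$ and $L\geq1$. We apply \eqref{sub}, over the time $s+T$, to the inequality of Lemma \ref{lem:initial}. Together with Proposition \ref{prop:per}, this gives
\[
n_+-\mu\leq U_{s+T}\big(e^{-\lambda s}\phi\big)\leq U_tf+e^{-\lambda s}\int_{t-1}^tS_\sigma\one_{\{|y|>L\}}\,d\sigma .
\]
By Lemma \ref{lem:kernel}, at any point $x$ with $|x|\leq L/2$ the last term is at most
\[
Ce^{\lambda(t-s)}(1+t)^\beta\int_{|z|>L/2}\frac{dz}{|z|^{d+2\alpha}}\leq Ce^{\lambda(T+1)}\,\frac{(1+t)^\beta}{L^{2\alpha}} .
\]
Since $T$ is fixed and $L$ grows exponentially with $t$, this is less than $\mu$ for large $t$.
\end{proof}

\subsection{The final argument}

\begin{proof}[Proof of Theorem \ref{th:stat}]
In view of Proposition \ref{prop:per}, only uniqueness remains. Let $w\not\equiv0$ be a bounded nonnegative stationary state. By \eqref{duhamel} with $k=0$, we have $|w-P_tw|\leq Ct$ in $\Omega$. Each $P_tw$ is continuous in $\Omega$, hence so is $w$. Since $U_tw=w$, Proposition \ref{prop:inner} gives $|w-n_+|\leq2\mu$ everywhere, for every $\mu>0$.
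\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Both $n$ and $n_+$ vanish outside $\Omega$, so we only consider $x\in\Omega$. Assertion (i) follows from Proposition \ref{prop:inner}, applied to $n_0$ and $\mu/2$, because $e^{c_-t}\leq\kappa e^{\lambda t/\beta}$ for large $t$.

For (ii), let $n_0$ be supported in $\{|y|\leq r\}$. By \eqref{sub} with $g=0$ and by Lemma \ref{lem:kernel},
\begin{equation}\label{outer}
0\leq n(x,t)\leq S_tn_0(x)\leq C(1+t)^\beta\,\frac{e^{\lambda t}}{|x|^\beta}\qquad\text{for }|x|\geq2r .
\end{equation}
If $t$ is large and $|x|>e^{c_+t}$, the right-hand side is at most $C(1+t)^\beta e^{-(\beta c_+-\lambda)t}$, which tends to $0$.
\end{proof}

\subsection{A complement: the front up to a constant factor}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
The inner estimate is Proposition \ref{prop:inner}. For the outer one, it is enough to remove the factor $(1+t)^\beta$ from the bound on $n$ in \eqref{outer}. We first note that, since $n$ is bounded, splitting the integral at $|x|=2r+(1+s)e^{\lambda s/\beta}$ and using \eqref{outer} gives
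\begin{equation}\label{L1}
\int n(x,s)\,dx\leq C(1+s)^de^{\lambda sd/\beta}\qquad\text{for all }s\geq0 .
\end{equation}
Let $t\geq1$, $m=\lceil t\rceil$, $\tau=t/m\in[\frac12,1]$ and $\rho\geq2r$. Define
\[
r_j=\frac{j+1}{j+2}\,\rho,\qquad f_j=n(\cdot,j\tau)\,\one_{\{|y|>r_j\}} .
\]
Then $f_0=0$ and $r_{j+1}-r_j\geq\rho\,(j+3)^{-2}$. In the inequality $n(\cdot,(j+1)\tau)\leq S_\tau n(\cdot,j\tau)$, we bound the contribution of $\{|y|\leq r_j\}$ by means of \eqref{free} and \eqref{L1}. This yields
\[
f_{j+1}\leq S_\tau f_j+\varepsilon_j,\qquad\text{where }\varepsilon_j=C\rho^{-\beta}(j+3)^{2\beta+d}e^{\lambda j\tau d/\beta}.
\]
We iterate, then use \eqref{mass} and $\tau(1-d/\beta)\geq\alpha/\beta$:
\[
f_m\leq\sum_{j=0}^{m-1}\varepsilon_j\,S_{(m-1-j)\tau}1\leq C\,\frac{e^{\lambda t}}{\rho^{\beta}}\sum_{j=0}^\infty(j+3)^{2\beta+d}e^{-\alpha\lambda j/\beta}.
\]
The series converges and $r_m<\rho$. Taking $\rho=|x|$, we conclude that $n(x,t)\leq Ce^{\lambda t}|x|^{-\beta}$ for $t\geq1$ and $|x|\geq2r$. It remains to decrease $\kappa$ so that $C\kappa^\beta\leq\mu$.
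\end{proof}

\end{document}
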